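\documentclass[amsmath,amssymb,prb,preprint,aps,11pt]{revtex4}
\begin{document}

\title{An exactly solvable sonic horizon of finite width and its grey body Hawking radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scattering of fluctuations by a smooth sonic horizon is solved exactly for a radial flow in a two-dimensional Kerr medium or Bose-Einstein condensate. The nonlinear coefficient is constant and the quantum pressure is fully retained. The scattering matrix is obtained in closed form for all frequencies, all angular harmonics and any ratio of the nonlinearity length to the radius of the horizon. The Hawking radiation is that of a grey body in the strict sense. Its temperature has no dispersive correction, and its emissivity is independent of frequency and does not exceed one. The same matrix describes a nozzle with uniform inlet and outlet, up to an error of the order of the inlet Mach number plus the inverse outlet Mach number. The Planck law is traced to the lens symmetry of the nonlinear Schr\"odinger equation and is extended to flows with an arbitrary angular profile.
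\end{abstract}

\maketitle

\section{Introduction}

Sound in an accelerating fluid cannot escape from the region where the flow is supersonic. Unruh \cite{U81} predicted that the boundary of this region emits an analog of Hawking radiation \cite{H75} at the temperature $T_H=\kappa/2\pi$, where $\kappa$ is the gradient of the difference between the flow and sound velocities. Such horizons have been created in Kerr optical media \cite{EFB12} and in polariton fluids \cite{N15}. Spontaneous emission consistent with a thermal spectrum has been measured in a Bose-Einstein condensate (BEC) \cite{MGKS19}.

In these systems sound becomes dispersive at the nonlinearity (healing) length $l_n$, and the horizon acquires a finite width \cite{FP11,FS12,CP14}. The Planck spectrum survives in near-horizon models with a linear velocity profile and no coupling to the wave running with the flow \cite{BMPS95}, and it holds approximately when dispersion is weak \cite{CPF12}. Vinish and Fleurov \cite{VF14} asked how the finite width changes the scattering matrix in a Kerr medium. They combined unitarity with an order of magnitude estimate of one matrix element. To leading order they obtained a frequency dependent temperature and an emissivity exceeding one by a term linear in $l_n$.

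Smooth flows have been treated numerically \cite{MP09}, and analytically in several limits: without dispersion \cite{FBA16}, at low frequency \cite{CW18}, and semiclassically \cite{DLS26}. Explicit mode matching is possible for steps and point obstacles \cite{LRCP12,IP20}, including steps separated by a sonic layer \cite{PDBF26}. Exact dispersive solutions for smooth profiles are known for other equations, namely a scalar field in a linear flow with constant sound velocity \cite{BP12,P16}, a dielectric with a tanh profile \cite{TBC24}, and impenetrable bosons \cite{PTC17}. In these solutions the thermal spectrum appears only as a limiting case.

We consider here the nonlinear Schr\"odinger (NLS) equation
\begin{equation}\label{NLS}
i\partial_zA=-\tfrac12\nabla^2A+UA+g|A|^2A
\end{equation}
in two transverse dimensions, with a constant $g>0$. The propagation distance $z$ serves as time and $U$ describes the profile of the refractive index. The carrier wave number (the atomic mass in a BEC), $\hbar$ and $k_B$ are set to one. We present a transonic solution whose linear scattering problem is solvable without expanding in $l_n$ or in the frequency $\omega$. Its radiation spectrum is
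\begin{equation}\label{planck}
N_H(\omega)=\frac{\mathcal E}{e^{2\pi\omega/\kappa}-1},\qquad 0<\mathcal E\le1 ,
\end{equation}
with an explicit constant $\mathcal E$. This holds even when $T_H$ exceeds the interaction energy at the horizon. To our knowledge, neither a closed form of the scattering matrix for a smooth horizon of Eq.~(\ref{NLS}) nor an exact Planck law for this equation has been published.

The matrix is derived in Secs.~II and III, and Sec.~IV relates it to a nozzle of finite length. Section V gives a second derivation of Eq.~(\ref{planck}), which covers a family of flows containing an arbitrary function.

\section{Fluctuations in a transonic horn}

Let the fluid fill a wedge $0<\varphi<\Theta$, on whose walls the normal derivative of $A$ vanishes, or the whole plane. We call this region a horn. Substitution shows that
\begin{equation}\label{background}
A_0=\frac fr\,e^{i\kappa r^2/4},\qquad
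U=-\frac{\kappa^2r^2}{8}-\frac{\lambda^2-1/2}{r^2},\qquad \lambda^2=gf^2,
\end{equation}
is an exact solution of Eq.~(\ref{NLS}). (Static $1/r$ states in an inverse square well were studied in Ref.~\onlinecite{SM11}.) The fluid is fed at the apex, and its density, velocity and sound velocity are
$$
\rho=f^2/r^2,\qquad v=\kappa r/2,\qquad s=\lambda/r .
$$
The horizon lies at $r_h=(2\lambda/\kappa)^{1/2}$, where $\partial_r(v-s)=\kappa$. With $l_n=1/[\sqrt2\,s(r_h)]$ we have
$$
\frac{l_n}{r_h}=\frac1{\sqrt2\,\lambda},\qquad \frac{T_H}{g\rho(r_h)}=\frac1{\pi\lambda}.
$$
Weak dispersion thus means $\lambda\gg1$. We allow any $\lambda>0$.

Writing $A=A_0(1+n+i\xi)$ and linearizing in the real fields $n$ and $\xi$, we get
\begin{equation}\label{linear}
\widehat Dn=\widehat P\xi,\qquad \widehat D\xi=-\widehat Qn,
\end{equation}
where $\widehat D=\partial_z+v\partial_r$, $\widehat P=-(2\rho)^{-1}\nabla\cdot\rho\nabla$ and $\widehat Q=\widehat P+2g\rho$. We look for complex solutions proportional to $e^{-i\omega z}\cos m\varphi$ with $\omega>0$. Here $m$ is a multiple of $\pi/\Theta$ in a wedge and an integer in the plane. Define $y$, $\nu$, $q\ge0$ and $p>q$ by
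$$
y=\frac{\kappa r^2}2,\qquad \nu=\frac\omega\kappa,\qquad q(q+1)=\frac{m^2}4,\qquad p(p+1)=\frac{m^2}4+\lambda^2 .
$$
The local Mach number is $y/\lambda$. With a prime denoting $d/dy$, Eqs.~(\ref{linear}) become
\begin{equation}\label{radial}
\begin{aligned}
\xi''-\frac{q(q+1)}{y^2}\xi+n'-\frac{i\nu}yn&=0,\\
n''-\frac{p(p+1)}{y^2}n-\xi'+\frac{i\nu}y\xi&=0 .
\end{aligned}
\end{equation}
The Bogolubov norm has a density proportional to $|n+i\xi|^2-|n-i\xi|^2$. Its current
\begin{equation}\label{current}
J=4\,{\rm Im}\,(\xi^*\xi'+n^*n'+\xi^*n)
\end{equation}
is independent of $y$ by virtue of Eqs.~(\ref{radial}).

These equations couple a power $y^t$ in one field only to the power $y^{t-1}$ in the other, so the recurrence for a power series can be solved. Put
\begin{gather*}
\Pi_p(t)=\Gamma\Big(\frac{t+1-p}2\Big)\Gamma\Big(\frac{t+2+p}2\Big),\\
F(t)=\frac{2\pi\,\Gamma(t-i\nu)}{4^t\,\Pi_q(t)\Pi_p(t-1)},\qquad
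G(t)=\frac{2\pi\,\Gamma(t-i\nu)}{4^t\,\Pi_p(t)\Pi_q(t-1)} .
\end{gather*}
Since $4\Pi_p(t)=[t(t-1)-p(p+1)]\Pi_p(t-2)$, we have
\begin{align*}
[t(t-1)-q(q+1)]F(t)&=(t-1-i\nu)G(t-1),\\
[t(t-1)-p(p+1)]G(t)&=(t-1-i\nu)F(t-1).
\end{align*}
Hence the series
\begin{equation}\label{series}
\begin{aligned}
\xi_\sigma&=\sum_{k\ge0}(-1)^kF(\sigma+2k)\,y^{\sigma+2k},\\
n_\sigma&=\sum_{k\ge0}(-1)^kG(\sigma+2k+1)\,y^{\sigma+2k+1},
\end{aligned}
\end{equation}
which converge for all $y>0$, solve Eqs.~(\ref{radial}) if $G(\sigma-1)=0$. This is so for $\sigma=1+q$ and $\sigma=-q$, where the leading term is $\xi\propto y^\sigma$. It is also so for $\sigma=p$ and $\sigma=-1-p$, where $F(\sigma)=0$ and the leading term is $n\propto y^{\sigma+1}$.

To keep the solutions used below linearly independent, we assume that $2p$ is not an integer when $m=0$, and that $p-q$ is not an odd integer when $m\neq0$. The scattering matrices will be regular at these isolated values of $\lambda$ and are understood there as limits.

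By the duplication formula, each series in (\ref{series}) is a power of $y$ times a function ${}_2F_3$ of the argument $-y^2/4$. We use the standard large argument expansion of this function \cite{DLMF}. Its oscillating part is fixed by the limit $F(t)\Gamma(t+1+i\nu)\to1$ as $t\to+\infty$, and its leading algebraic part by the pole of $F$ at $t=i\nu$. The same applies to $G$. With $\delta_\sigma=\pi\sigma/2$ and $\eta=i\pi\nu/2$ the expansion reads
\begin{equation}\label{asymptotics}
\begin{aligned}
\xi_\sigma&=y^{-i\nu}\cos(y-\delta_\sigma-\eta)
+\frac{\pi^2(y/4)^{i\nu}}{\Pi_q(i\nu)\Pi_p(i\nu-1)\sin(\delta_\sigma-\eta)}+O(y^{-1}),\\
n_\sigma&=y^{-i\nu}\sin(y-\delta_\sigma-\eta)
+\frac{\pi^2(y/4)^{i\nu}}{\Pi_p(i\nu)\Pi_q(i\nu-1)\cos(\delta_\sigma-\eta)}+O(y^{-1}).
\end{aligned}
\end{equation}
It extends to complex $y$ and may be differentiated.

Far in the supersonic region any solution therefore has the form
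\begin{gather}
n\pm i\xi\simeq-a_\pm\,y^{-i\nu}e^{\mp i(y-\delta_p)}+(n_\infty\pm i\xi_\infty)\,y^{i\nu},\label{far}\\
\xi_\infty=\frac\Lambda2(b_++b_-),\qquad n_\infty=\frac i{2\Lambda}(b_+-b_-),\qquad
\Lambda^4=\frac{\nu^2+p(p+1)}{\nu^2+q(q+1)} .\label{out}
\end{gather}
The subscripts of $a_\pm$ and $b_\pm$ give the sign of the norm, and
\begin{equation}\label{farcurrent}
J=|b_+|^2-|b_-|^2-|a_+|^2+|a_-|^2 .
\end{equation}
The amplitudes $a_\pm$ belong to the two short waves that run upstream towards the horizon. The amplitudes $b_\pm$ belong to the two long waves carried away from it, $b_-$ being the Hawking partner. The factor $\Lambda$ makes them the local Bogolubov modes (see Sec.~IV).

Consider a superposition of the solutions (\ref{series}) with coefficients $C_\sigma$, and let $B_\sigma=C_\sigma\sin(\delta_\sigma-\delta_p)$. Comparison of the oscillating terms in (\ref{asymptotics}) and (\ref{far}) gives
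\begin{align}
\sum_\sigma B_\sigma&=\tfrac12\big(e^{\pi\nu/2}a_++e^{-\pi\nu/2}a_-\big),\label{sumB}\\
E\equiv\sum_\sigma C_\sigma\cos(\delta_\sigma-\delta_p)&=\tfrac i2\big(e^{\pi\nu/2}a_+-e^{-\pi\nu/2}a_-\big).\label{sumE}
\end{align}
For the algebraic terms we introduce
$$
M_p=\Gamma\Big(\frac{1+p-i\nu}2\Big)\Big/\,\Gamma\Big(\frac{2+p+i\nu}2\Big).
$$
The reflection formula gives $\pi/\Pi_p(i\nu)=M_p\cos(\delta_p-\eta)$ and $\pi/\Pi_p(i\nu-1)=-\sin(\delta_p-\eta)/M_p^*$, and likewise for $q$. Expanding the sine and cosine of $\delta_p-\eta=(\delta_\sigma-\eta)-(\delta_\sigma-\delta_p)$, we find
\begin{equation}\label{algebraic}
\begin{aligned}
\xi_\infty&=-4^{-i\nu}\frac{M_q}{M_p^*}\cos(\delta_q-\eta)\Big[E-\sum_\sigma B_\sigma\cot(\delta_\sigma-\eta)\Big],\\
n_\infty&=-4^{-i\nu}\frac{M_p}{M_q^*}\sin(\delta_q-\eta)\Big[E+\sum_\sigma B_\sigma\tan(\delta_\sigma-\eta)\Big].
\end{aligned}
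\end{equation}
Equations (\ref{sumB})--(\ref{algebraic}) are the exact connection formulas across the horizon.

\section{Scattering matrix}

We begin with $m=0$, so that $q=0$ and $p(p+1)=\lambda^2$. The solutions bounded at the apex are those with $\sigma=0,1,p$. They have $n(0)=0$, a finite phase fluctuation $\xi(0)$, and a finite fluctuation of the total current, proportional to $\xi'(0)$.

The horn is fed by a uniform subsonic channel with flow velocity $v_0$ and sound velocity $s_0$. This channel carries an incoming sound wave $a_0$ and an outgoing one $b_0$. Continuity of the phase and of the current at a pointlike junction gives
\begin{equation}\label{feed}
\xi(0)=\frac{a_0+b_0}{2\sqrt{\nu\zeta}},\qquad
\xi'(0)=\frac i2\sqrt{\nu\zeta}\,(a_0-b_0),\qquad \zeta=\frac{\kappa}{2v_0s_0},
\end{equation}
where $\zeta$ is the dimensionless acoustic admittance of the channel. We call this condition the ideal feed and derive it from a junction of finite size in Sec.~IV. It gives $J=|a_0|^2-|b_0|^2$, so all six amplitudes have the same normalization.

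The value $\xi(0)$ comes only from $\sigma=0$, and $\xi'(0)$ only from $\sigma=1$. By the reflection formula,
$$
F(0)=-\frac{2K\sin\delta_p}{\sqrt{\nu\zeta_h}},\qquad
F(1)=-2iK\sqrt{\nu\zeta_h}\,\cos\delta_p,\qquad
K=\sqrt{\frac\nu{2\pi}}\,\Gamma(-i\nu),
$$
where
\begin{equation}\label{zetah}
\zeta_h(\lambda)=\frac12\left[\frac{\Gamma\big((1+p)/2\big)}{\Gamma(1+p/2)}\right]^2,\qquad
p=\sqrt{\lambda^2+\tfrac14}-\tfrac12 .
\end{equation}
Let $\bar a$ and $\bar b$ be the amplitudes defined by (\ref{feed}) with $\zeta$ replaced by $\zeta_h$. Since $B_0=-C_0\sin\delta_p$, $B_1=C_1\cos\delta_p$ and $B_p=0$, we get
$$
B_0=\frac{\bar b+\bar a}{4K},\qquad B_1=\frac{\bar b-\bar a}{4K}.
$$
The amplitude $\bar a$ cancels in Eq.~(\ref{sumB}), which becomes
\begin{equation}\label{hawking}
\bar b=\alpha_Ba_++\beta_Ba_-,\qquad \alpha_B=Ke^{\pi\nu/2},\qquad \beta_B=Ke^{-\pi\nu/2}.
\end{equation}
As $|K|^2=1/(2\sinh\pi\nu)$, we have $|\beta_B|^2=|\alpha_B|^2-1=(e^{2\pi\nu}-1)^{-1}$. These are Hawking's coefficients, and they do not contain $\lambda$.

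Next we find the waves leaving downstream. Put $d=\beta_Ba_++\alpha_Ba_-$. Equations (\ref{sumE}) and (\ref{hawking}) give $2KE\sin2\eta+\bar b\cos2\eta=d$, so the two square brackets in (\ref{algebraic}) are
$$
E+B_0\cot\eta-B_1\tan\eta=\frac{d+\bar a}{2K\sin2\eta},\qquad
E-B_0\tan\eta+B_1\cot\eta=\frac{d-\bar a}{2K\sin2\eta}.
$$
The reflection and duplication formulas give $M_0=-2^{1+i\nu}\sqrt{2/\nu}\,K\sin\eta$ and $1/M_0^*=-i\,2^{i\nu}\sqrt{2\nu}\,K\cos\eta$. Equations (\ref{out}) and (\ref{algebraic}) then reduce to
\begin{gather}
b_+\pm b_-=e^{i\vartheta\pm\mu}(\bar a\pm d),\label{downstream}\\
e^{2\mu}=\frac2{\sqrt{\nu^2+\lambda^2}}
\left|\frac{\Gamma\big((2+p+i\nu)/2\big)}{\Gamma\big((1+p+i\nu)/2\big)}\right|^2,\qquad
\vartheta=\arg\Gamma(1+p-i\nu).\nonumber
\end{gather}
Finally, the pairs $(a_0,b_0)$ and $(\bar a,\bar b)$ describe the same $\xi(0)$ and $\xi'(0)$. Hence $b_0=Ra_0+T\bar b$ and $\bar a=Ta_0-R\bar b$, with
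\begin{equation}\label{RT}
R=\frac{\zeta-\zeta_h}{\zeta+\zeta_h},\qquad T=\frac{2\sqrt{\zeta\zeta_h}}{\zeta+\zeta_h}.
\end{equation}

As a result, the matrix that takes $(a_0,a_+,a_-)$ to $(b_0,b_+,b_-)$ is
\begin{equation}\label{S}
S=\begin{pmatrix}1&0&0\\0&e^{i\vartheta}\cosh\mu&e^{i\vartheta}\sinh\mu\\0&e^{i\vartheta}\sinh\mu&e^{i\vartheta}\cosh\mu\end{pmatrix}
\begin{pmatrix}R&T&0\\T&-R&0\\0&0&1\end{pmatrix}
\begin{pmatrix}1&0&0\\0&\alpha_B&\beta_B\\0&\beta_B&\alpha_B\end{pmatrix}.
\end{equation}
Each factor preserves the form ${\rm diag}(1,1,-1)$. This is a check, since conservation of $J$ was not used to calculate the matrix elements. (A sonic horizon was represented by a parametric amplifier and a beam splitter in Ref.~\onlinecite{IMPG21}.)

On quantization $a_0$ and $a_+$ become annihilation operators and $a_-$ becomes a creation operator. In the incoming vacuum the spectrum emitted into the subsonic channel is $N_H=T^2|\beta_B|^2$. This is Eq.~(\ref{planck}), with the emissivity
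\begin{equation}\label{emissivity}
\mathcal E=\frac{4\zeta\,\zeta_h(\lambda)}{[\zeta+\zeta_h(\lambda)]^2}.
\end{equation}
It equals the absorptivity $1-R^2$, so Kirchhoff's law holds at the uncorrected temperature $\kappa/2\pi$. A matched channel, $\zeta=\zeta_h$, receives black body radiation for any $l_n$. In the supersonic region the wave $b_+$ has the spectrum $N_+=|\alpha_B\sinh\mu-R\beta_B\cosh\mu|^2$, and the partner has $N_H+N_+$.

If the channel simply continues the horn with the same $v$ and $s$, then $\zeta=1/\lambda$ and all reflection is due to dispersion. Stirling's series gives $\lambda\zeta_h=1-1/(4\lambda^2)+O(\lambda^{-4})$ for large $\lambda$, while $\zeta_h\to\pi/2$ for $\lambda\to0$. Therefore
$$
\mathcal E\simeq1-\Big(\frac{l_n}{2r_h}\Big)^4\quad(l_n\ll r_h),\qquad
\mathcal E\simeq\frac{\sqrt2\,\pi r_h}{l_n}\quad(l_n\gg r_h).
$$
For small $l_n$ and fixed $\nu$, both couplings to the wave running with the flow are of order $l_n^2$, namely $R\simeq\mu\simeq1/(8\lambda^2)$. The excess emissivity of Ref.~\onlinecite{VF14} came from a coupling to the third channel estimated to be of order $l_n^{1/2}$. No such term is present here.

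Equation (\ref{RT}) can be checked against the zero frequency result of Coutant and Weinfurtner [Ref.~\onlinecite{CW18}, Eqs.~(47) and (48a)]. In our notation they find the same $R$, with $\zeta_h$ replaced by $\int y^{-1}\xi'dy/\int\xi'dy$. The integrals are regularized at infinity and are evaluated on the static solution that carries no current. Here that solution is $\xi'=-n\propto\sqrt y\,J_{p+1/2}(y)$, and the two Bessel integrals reproduce (\ref{zetah}).

For $m\ne0$ only the solutions with $\sigma=1+q$ and $\sigma=p$ are bounded, and they carry no current into the apex. The sums over $B_\sigma$ now have the single term $B_{1+q}$, given by (\ref{sumB}). Inserting it and (\ref{sumE}) into (\ref{algebraic}), we obtain the $2\times2$ scattering matrix in the form
\begin{gather}
b_+\pm b_-=e^{i\vartheta_m\pm\mu_m}\big(e^{-i\delta_{1+q}}a_+\pm e^{i\delta_{1+q}}a_-\big),\label{angular}\\
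e^{\mu_m}=\frac{|M_q|}{\Lambda|M_p|},\qquad \vartheta_m=\arg(4^{-i\nu}M_qM_p).\nonumber
\end{gather}
Pairs are emitted downstream with the spectrum $\sinh^2\mu_m$. Near the apex $\xi\propto y^{1+q}(\alpha_Ba_++\beta_Ba_-)$. The emission and absorption spectra of the phase there are thus in the Boltzmann ratio $e^{-2\pi\omega/\kappa}$ for every such harmonic.

\section{Nozzle of finite length}

The ideal horn has a singular apex and an unbounded velocity. We now show that (\ref{S}) is the limit of the scattering matrices of regular flows that are uniform at both ends. We use the one-dimensional description of a narrow channel of varying width, in which $\rho$ in $\widehat P$ is replaced by the line density. The product of the line density and $v$ is constant. In the coordinate defined by $dy=2v\,dx$, Eqs.~(\ref{linear}) therefore read
\begin{equation}\label{nozzle}
\xi''+n'-i\nu un=0,\qquad n''-wn-\xi'+i\nu u\xi=0,
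\end{equation}
with $u=\kappa/(2v^2)$ and $w=s^2/v^2$. Any smooth positive $u$ and $w$ can be realized at constant $g$ by choosing the width and the potential. Where they are constant, a plane wave $e^{iky}$ satisfies
\begin{equation}\label{plane}
(k-\nu u)^2=k^2(k^2+w),\qquad \frac n\xi=\frac{ik^2}{\nu u-k}.
\end{equation}
We keep the horn values $u=1/y$, $w=\lambda^2/y^2$ in the interval $\epsilon<y<L$.

In the outlet, $y>L$, let $u$ and $w$ retain their values at $L$, so that the Mach number is $L/\lambda$. Two roots of (\ref{plane}) are $k=\mp1+O(L^{-1})$, with $n/\xi=\pm i+O(L^{-1})$. The other two are
$$
k=\frac\nu L\mp\frac{\nu\sqrt{\nu^2+\lambda^2}}{L^2}+O(L^{-3}),\qquad \frac n\xi=\pm\frac i{\Lambda^2}+O(L^{-1}).
$$
At $y=L$ the vectors $(\xi,n,\xi',n')$ of these four waves agree, up to phases and terms $O(L^{-1})$, with the four independent vectors that multiply $a_\pm$ and $b_\pm$ in (\ref{far}) and (\ref{out}). The normalized amplitudes agree to the same accuracy. Rounding the corner over an interval of order one does not affect this estimate.

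In the inlet, $y<\epsilon$, let $u=\tilde u(X)/\epsilon$ and $w=\tilde w(X)/\epsilon^2$, where $X=y/\epsilon$. The functions $\tilde u$ and $\tilde w$ are positive and independent of $\epsilon$. They join the horn at $X=1$, equal constants $\tilde u_0$ and $\tilde w_0$ for $X<X_0$, and are otherwise arbitrary. The inlet Mach number is $\epsilon/\sqrt{\tilde w_0}$, and $\zeta=\tilde u_0/\sqrt{\tilde w_0}$. In terms of $j=\xi'+n$ and $\tilde n=n/\epsilon$, Eqs.~(\ref{nozzle}) are
\begin{equation}\label{inlet}
\xi_X=\epsilon(j-\epsilon\tilde n),\qquad j_X=i\epsilon\nu\tilde u\tilde n,\qquad
\tilde n_{XX}-\tilde w\tilde n+i\nu\tilde u\xi=\epsilon(j-\epsilon\tilde n).
\end{equation}
This system for $V=(\xi,j,\tilde n,\tilde n_X)$ is regular at $\epsilon=0$. For $X<X_0$ it has two sound waves with $j/\xi=\pm i\nu\zeta+O(\epsilon)$. It also has two evanescent waves, with exponents $\pm\sqrt{\tilde w_0}+O(\epsilon)$ and with $\xi,j=O(\epsilon)\,\tilde n$. The four waves remain independent at $\epsilon=0$. The amplitude of the one that grows upstream is therefore a linear functional of $V(1)$ which is analytic in $\epsilon$. It must vanish.

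At $X=1$ the solutions with $\sigma=0,1,p$ have bounded $V$ as $\epsilon\to0$. The solution with $\sigma=-1-p$, multiplied by $\epsilon^{1+p}/G(-p)$, has $V=(0,0,1,-p)+O(\epsilon)$. The functional does not vanish on this last vector at $\epsilon=0$. Otherwise $\tilde n_{XX}=\tilde w\tilde n$ would have a real solution decaying upstream for which
$$
-p=\tilde n\tilde n_X\big|_{X=1}=\int_{-\infty}^1(\tilde n_X^2+\tilde w\tilde n^2)\,dX>0 .
$$
For given $C_0$, $C_1$ and $C_p$, the boundary condition thus fixes $C_{-1-p}=O(\epsilon^{1+p})$, and $V$ is bounded on $X_0\le X\le1$.

It follows that at $X=1$ we have $\xi=C_0F(0)+O(\epsilon)$ and $j=C_1F(1)+O(\epsilon)$. By (\ref{inlet}) these values change by $O(\epsilon)$ across the junction. Decomposing them into sound waves gives Eq.~(\ref{feed}) with an error $O(\epsilon)$.

The linear maps from $(C_0,C_1,C_p)$ to the incoming and to the outgoing amplitudes are therefore those of Sec.~III, up to $O(\epsilon+L^{-1})$. The first map is invertible, since Sec.~III expresses $B_0$, $B_1$ and $E$ through the incoming amplitudes. With a suitable choice of the phases of the plane waves,
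\begin{equation}\label{limit}
S_{\rm nozzle}=S+O(\epsilon)+O(L^{-1}).
\end{equation}
The estimate holds at fixed $\lambda$ with $2p$ not an integer, uniformly for $\nu$ in any compact subinterval of $(0,\infty)$. The shape of the junction drops out of the limit.

\section{Quantization and the origin of the Planck law}

The absence of dispersive corrections in (\ref{hawking}) follows from the lens symmetry of the two-dimensional NLS equation \cite{T70,PR97}. This symmetry does not require a circular horizon. Let $f(\varphi)$ be any smooth positive function obeying the boundary conditions, and let $h(z)>0$ solve $\ddot h+\Omega^2(z)h=0$, where a dot denotes $d/dz$. Then
\begin{equation}\label{general}
A_0=\frac{f(\varphi)}r\exp\frac{i\dot hr^2}{2h},\qquad
U=\frac{\Omega^2r^2}2+\frac1{r^2}\Big[\frac{f+\partial_\varphi^2f}{2f}-gf^2\Big]
\end{equation}
solves Eq.~(\ref{NLS}). For $h=e^{\kappa z/2}$ the flow is stationary. Its sonic line $r^2=2\sqrt g\,f(\varphi)/\kappa$ has an arbitrary star shaped form, and $\partial_r(v-s)=\kappa$ everywhere on it. In this section the ideal feed is adopted as the boundary condition at the apex.

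In the variables $\tilde r=r/h$ and $\tau=\int dz/h^2$ we have $\widehat D=h^{-2}\partial_\tau$. The operators $\widehat P$ and $\widehat Q$ are homogeneous of degree $-2$ in $r$ and acquire the same factor. Hence Eqs.~(\ref{linear}) turn into the equations of a fluid at rest,
\begin{equation}\label{static}
\partial_\tau n=\widehat P\xi,\qquad \partial_\tau\xi=-\widehat Qn .
\end{equation}
We impose the paraxial commutation relation \cite{VF14} at equal $z$, in the form $[2\rho n({\bf r}),\xi({\bf r}')]=i\delta({\bf r}-{\bf r}')$. It is preserved by the change of variables, because $\rho\,d^2r$ is scale invariant. The Hamiltonian of (\ref{static}) is positive,
$$
H=\int\Big[\frac\rho2|\nabla\xi|^2+\frac\rho2|\nabla n|^2+2g\rho^2n^2\Big]d^2\tilde r .
$$
The horn communicates with the channel through the phase $\xi_0$ at the apex and the excess number $\mathcal N$ of particles that have entered. The corresponding current is
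$$
\frac{d\mathcal N}{d\tau}=\lim_{\tilde r\to0}\int\rho\,\partial_{\tilde r}\xi\;\tilde r\,d\varphi .
$$

We first find the response of this current to a prescribed phase $\xi_0=e^{\gamma\tau}$ with $\gamma>0$. Eliminating $n$ gives $\widehat P\xi+\gamma^2\widehat Q^{-1}\xi=0$. The solution at $\tau=0$ therefore minimizes
\begin{equation}\label{functional}
W_\gamma[\xi]=\int\rho\,\big(|\nabla\xi|^2+2\gamma^2\,\xi\,\widehat Q^{-1}\xi\big)\,d^2\tilde r
\end{equation}
among the functions equal to one at the apex. Integration by parts shows that the minimum is $-d\mathcal N/d\tau$. The substitution $\xi(\tilde r,\varphi)\to\xi(\sqrt\gamma\,\tilde r,\varphi)$ shows that it is proportional to $\gamma$. A causal response is determined by its values for all $\gamma>0$, so
\begin{equation}\label{ohm}
\frac{d\mathcal N}{d\tau}=-Y\frac{d\xi_0}{d\tau},\qquad Y=\min W_1 .
\end{equation}
The horn acts as an Ohmic conductor, and this law keeps its form when $\tau$ is replaced by $z$.

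For constant $f$ the conductance follows from Sec.~III. The causal solution is the one with $a_\pm=0$, since by (\ref{far}) it is the one that decays at large $y$ when ${\rm Im}\,\nu>0$. It has $\bar b=0$, that is $\xi'(0)=i\nu\zeta_h\xi(0)$. As $\dot{\mathcal N}=\kappa\Theta f^2\xi'(0)$, we get $Y=\Theta f^2\zeta_h(\lambda)$. This also holds at the values of $\lambda$ excluded in Sec.~II, because the minimum is monotonic in $g$.

For a general profile, with $\langle\cdot\rangle_\varphi$ denoting the angular average,
\begin{equation}\label{bounds}
\zeta_h(\lambda_2)\le\frac Y{\Theta\langle f^2\rangle_\varphi}\le\zeta_h(\lambda_1),\qquad
\lambda_1^2=g\langle f^2\rangle_\varphi,\qquad
\lambda_2^2=g\frac{\langle f^4\rangle_\varphi}{\langle f^2\rangle_\varphi}.
\end{equation}
For the lower bound, write $\int\rho\,\xi\widehat Q^{-1}\xi=\sup_n\int\rho\,(2\xi n-n\widehat Qn)$ and admit only radial $n$. The result depends only on the angular average of $\xi$ with the weight $f^2$. Replacing $\xi$ by this average does not increase the gradient term, and what remains is the functional of a uniform horn with parameter $\lambda_2$.

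For the upper bound, take a radial $\xi$ and keep only the radial part $\widehat P_r$ of $\widehat P$ in $\widehat Q$, which increases $\widehat Q^{-1}$. The operator
$$
f^2\big(\widehat P_r+2gf^2/\tilde r^2\big)^{-1}=\tilde r\,f^2\big(\tilde r\widehat P_r\tilde r+2gf^2\big)^{-1}\tilde r
$$
is a concave function of the number $f^2$. Jensen's inequality then leads to a uniform horn with parameter $\lambda_1$. In particular, $0<Y<\infty$.

Let the fluid now be at rest in its ground state for $z<0$, where $h=1$. By linearity, the current operator is the sum of the response (\ref{ohm}) and the free current $I(\tau)$ of the horn with $\xi_0=0$. The shift $\xi\to\xi-\xi_0$ shows that a prescribed phase adds the term $\mathcal N\,d\xi_0/d\tau$ to $H$. The fluctuation-dissipation theorem \cite{CW51} at zero temperature therefore gives
\begin{equation}\label{noise}
\langle I(\tau)I(\tau')\rangle=\frac Y\pi\int_0^\infty\varpi\,e^{-i\varpi(\tau-\tau')}d\varpi
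=-\frac{Y}{\pi(\tau-\tau'-i0)^2}.
\end{equation}
This remains true for $z>0$, since $H$ does not depend on $h$.

In the channel $\xi_0=\xi_{\rm in}+\xi_{\rm out}$ and $\dot{\mathcal N}=-Y_0(\dot\xi_{\rm in}-\dot\xi_{\rm out})$. Here $Y_0=\Theta\langle f^2\rangle_\varphi\zeta$ is the line density divided by $s_0$. Equating the currents on the two sides of the junction, we find
$$
(Y_0+Y)\dot\xi_{\rm out}=(Y_0-Y)\dot\xi_{\rm in}+\dot\tau\,I(\tau).
$$
The incoming wave is uncorrelated with $I$ and has the vacuum correlator $\langle\dot\xi_{\rm in}(z)\dot\xi_{\rm in}(z')\rangle=-[4\pi Y_0(z-z'-i0)^2]^{-1}$. Consequently
\begin{gather}
-4\pi Y_0\langle\dot\xi_{\rm out}(z)\dot\xi_{\rm out}(z')\rangle
=\frac{1-\mathcal E}{(z-z'-i0)^2}+\frac{\mathcal E\,\dot\tau(z)\dot\tau(z')}{[\tau(z)-\tau(z')-i0]^2},\label{correlator}\\
\mathcal E=\frac{4YY_0}{(Y+Y_0)^2}.\nonumber
\end{gather}

Suppose that the flow is started at $z=0$ by a thin diverging lens and is then maintained by $\Omega^2=-\kappa^2/4$. Then $h=e^{\kappa z/2}$ and $\tau=(1-e^{-\kappa z})/\kappa$. For $z,z'>0$ the last term in (\ref{correlator}) becomes
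$$
\mathcal E\,\frac{(\kappa/2)^2}{\sinh^2[\kappa(z-z'-i0)/2]},
$$
which is $\mathcal E$ times the thermal correlator at the temperature $\kappa/2\pi$. This establishes Eq.~(\ref{planck}) for every profile $f(\varphi)$. For constant $f$ the emissivity coincides with (\ref{emissivity}).

For a general history $h(z)$, we subtract the vacuum term from (\ref{correlator}) and let $z'\to z$. The emitted energy flux is then
\begin{equation}\label{power}
Y_0\langle:\!\dot\xi_{\rm out}^2\!:\rangle=-\frac{\mathcal E}{24\pi}\{\tau,z\}=-\frac{\mathcal E\,\Omega^2(z)}{12\pi},
\end{equation}
where $\{\tau,z\}=-2\ddot h/h$ is the Schwarzian derivative. Apart from the factor $\mathcal E$, this is the Fulling-Davies formula for a moving mirror \cite{FD76}, here valid in a dispersive medium.

The thermal effect of an exponential change of time is well known for mirrors \cite{CW87}, for two-dimensional anti-de Sitter space \cite{SS99} and for the inverted oscillator \cite{HSBV19}. The fluctuation-dissipation view of Hawking radiation is due to Candelas and Sciama \cite{CS77}. What the horn adds is that this change of time is an exact symmetry of the dispersive equations (\ref{linear}).

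\section{Concluding remarks}

The transonic flow (\ref{background}) has the scattering matrices (\ref{S}) and (\ref{angular}), exact in the nonlinearity length. The finite width of its horizon enters the upstream radiation only through the admittance (\ref{zetah}). The temperature remains $\kappa/2\pi$ and the emissivity is a constant not exceeding one. A frequency dependent temperature and an excess emissivity are therefore not necessary consequences of a finite width. Weak dispersion, usually invoked to justify the Planck spectrum, is not necessary for it either.

These conclusions rest on scale invariance, and other flows do deviate from thermality \cite{MP09,IP20}. A finite outlet velocity cuts off the spectrum at high frequency, which is why (\ref{limit}) is stated for bounded intervals of $\nu$. The ideal feed was derived for a narrow stationary horn with constant $f$, and was assumed for the more general flows of Sec.~V. Interactions between the fluctuations were neglected throughout.

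The matrix (\ref{S}) also describes classical waves. It could thus be tested with a weak probe beam in a diverging channel with a graded refractive index. Sound sent down the channel should be reflected with a frequency independent coefficient. The efficiencies with which the waves $a_-$ and $a_+$ are converted into upstream sound should be in the ratio $e^{-2\pi\omega/\kappa}$.

\end{document}
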